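\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title{On the degrees of the generators of the Chow ring\\ of the classifying stack of $PGL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a linear algebraic group. The characteristic classes of $G$-torsors with values in Chow groups form a graded ring $A_G^*$, the Chow ring of the classifying stack of $G$ (\cite{To1}, \cite{EG}). For $G=PGL_n$ these are the characteristic classes of Brauer--Severi schemes. With rational coefficients they form a polynomial ring on generators of degrees $2,\dots,n$. With integer coefficients further generators appear, and they are hard to locate.

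For $n=2$ there are two generators, of degrees $2$ and $3$ (\cite{Pa}). Vezzosi \cite{Ve} stratified the adjoint representation of $PGL_3$ and obtained six generators, of degrees $2,3,4,6,6,8$. Vistoli \cite{Vi} showed that four suffice, of degrees $2,3,4,6$. More generally, for an odd prime $p$ he described $A^*_{PGL_p}$ as an algebra over the integral invariants of the Weyl group. This reduces the search for generators to a problem in invariant theory, which he solves for $p=3$. For composite $n$, Gu has constructed and studied families of torsion classes (\cite{Gu1}, \cite{Gu2}).

As far as I know, the best statement about generators valid for every $n$ follows from a theorem of Totaro (\cite{To2}, Th.~5.1). Applied to the adjoint representation, it shows that $A^*_{PGL_n}$ is generated in degrees at most $\binom{n^2-1}{2}$, a bound of order $n^4$.

In this paper we find the correct order of magnitude for every $n$, and the exact bound for every squarefree $n$. We first reduce the problem to a question about polynomial rings, by restricting to elementary abelian subgroups. We then answer that question by means of push-forwards from Grassmannians, which turn out to be subresultants of a polynomial and expressions in its derivatives. The same classes produce indecomposable elements of large degree.

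\medskip

Here are the precise statements. The base field $k$ is any field containing $\C$. Let $\beta(n)$ be the least integer such that the ring $A^*_{PGL_n}$ is generated by elements of degree at most $\beta(n)$. For a prime $p$, let $\beta_p(n)$ be the same number for $A^*_{PGL_n}/p$. Then $\beta(n)=\max_p\beta_p(n)$ (Prop.~\ref{primes}). In Sections 3 and 4 we prove:

\begin{theorem}\label{main}
Let $n\ge2$. If $p\nmid n$, then $\beta_p(n)\le n$. If $q=p^r>1$ is the exact power of $p$ dividing $n$, then
\[
-rqn\ \le\ \beta_p(n)-r\Bigl(1-\frac1p\Bigr)\frac{n^2}{2}\ \le\ 3rqn .
\]
Moreover, if $r(n)$ is the largest exponent in the prime factorization of $n$, then
\[
\frac1{24}\,r(n)\,n^2\ \le\ \beta(n)\ \le\ \frac72\,r(n)\,n^2 .
\]
\end{theorem}

So $A^*_{PGL_n}$ is generated in degrees $O(n^2\log n)$. This is optimal for the powers of a fixed prime, and no bound linear in $\dim PGL_n$ exists. The first estimate is an asymptotic formula for $\beta(n)$ whenever the prime powers dividing $n$ are $o(n)$.

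For squarefree $n$ the upper and lower bounds can be made to coincide (Section 5). Recall that $\beta(2)=3$ and $\beta(3)=6$.

\begin{theorem}\label{exact}
\textup{(i)} If $p\ge5$ is prime, then $\beta(p)=(p-2)(2p-3)$.

\textup{(ii)} If $n$ is squarefree and composite, with largest prime factor $p$, then
\[
\beta(n)=\frac{p-1}{2p}\,n^2+\frac{3p-5}{2}\,n-3p+4 .
\]
\end{theorem}

For example, $\beta(5)=21$, $\beta(6)=19$, $\beta(7)=55$ and $\beta(10)=79$. Together with Vistoli's theorem, (i) gives an explicit finite list of generators for every prime $p\ge5$.

\begin{corollary}\label{list}
Let $p\ge5$ be prime, $\pi:\mathbf P^{p-1}\to\operatorname{Spec}k$ the projection and $\mathcal T$ its tangent bundle. Then $A^*_{PGL_p}$ is generated by Vistoli's class $\rho\in A^{p+1}_{PGL_p}$, by $c_{p^2-p}(\mathrm{sl}_p)$, and by the classes
\[
\pi_*\bigl(c_1(\mathcal T)^{a_1}\cdots c_{p-1}(\mathcal T)^{a_{p-1}}\bigr)
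\]
of degree at most $(p-2)(2p-3)$. This degree cannot be lowered.
\end{corollary}

We do not obtain the exact value of $\beta(n)$ when $n$ is not squarefree. Nor do we decide whether $A^*_{PGL_n}$ is finitely generated over $\C$ for all $n$: Theorem \ref{main} bounds the degrees of the generators, not their number.

\bigskip

\textbf{Conventions and notations.} We use equivariant intersection theory as in \cite{EG}. For a graded module $M$, $\tp M$ is the largest degree in which $M$ is nonzero. If $J$ is an ideal of a ring $A$ and $B$ is an $A$-algebra, we write $B/J$ for $B/JB$. The ideal of elements of positive degree in $A_G^*$ is $A_G^+$. For an elementary abelian $p$-group $E$ we put $S(E)=A^*_E/p$; this is the symmetric algebra over $\F_p$ of the character group of $E$.

\section{Basic notations and results}

\subsection{Restriction to elementary abelian subgroups}

The idea of studying a classifying space through the stabilizers of a flag manifold goes back to Quillen. It was used to bound degrees by Symonds \cite{Sy} and Totaro (\cite{To2}, Chapters 5 and 6). We need the following version, in which the term $\dim G/B$ is essential.

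\begin{theorem}\label{general}
Let $G$ be a split connected reductive group over $k$ with Borel subgroup $B$, and let $J\subset A_G^*$ be a homogeneous ideal containing a prime $p$. Suppose that $\tp(S(E)/J)\le\tau$ for every algebraically closed field $K\supset k$ and every elementary abelian $p$-subgroup $E\subset G_K$. Then
\[
\tp(A_G^*/J)\le\tau-\dim G/B .
\]
\end{theorem}

\begin{proof}
Embed $G$ in $GL_N$, let $B'\subset GL_N$ be the standard Borel subgroup, and put $Y=GL_N/B'$. We index equivariant Chow groups by dimension, so that the class of an invariant subvariety $Z$ lies in $A^G_{\dim Z}(Z)$.

\smallskip
\emph{Claim.} For every closed invariant $Z\subset Y$ and every $i<\dim G/B-\tau$, we have $A_i^G(Z)\subset J\cdot A^G_*(Z)$.
\smallskip

We use noetherian induction, and may assume $Z$ integral. The stabilizers of points of $Y$ are solvable, so $\dim Z\ge\dim G/B$. Hence a class $\xi\in A^G_i(Z)$ has codimension $j>\tau$ in $Z$.

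Write $[Z/G]=[Z'/B']$ with $Z'\subset G\backslash GL_N$. By Rosenlicht's theorem \cite{Ro}, a dense invariant open subset of $Z'$ has a geometric quotient by $B'$. Let $\kappa$ be the function field of this quotient. The generic fibre is a homogeneous space under the split solvable group $B'_\kappa$, so it has a rational point (\cite{Bo}, Th.~15.11). It is therefore $B'_\kappa/H$ for a subgroup $H$. Thus the direct limit of the rings $A_G^*(V)$, over the nonempty smooth invariant open subsets $V\subset Z$, is $A_H^*$.

The group $H$ is the semidirect product of a connected unipotent group and a diagonalizable group $D$. So $A_H^*=A_D^*$ is the symmetric algebra of the character group of $D$ (\cite{Vi}, \S4), and does not change under extension of $\kappa$. It follows that $A_H^*/p=S(E)$, where $E$ is the $p$-torsion subgroup of $D$. Over $\overline\kappa$ the group $H$ is identified with the stabilizer in $G$ of a point of $Z$, and $A_G^*$ acts on $S(E)$ by restriction.

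By hypothesis, the image of $\xi$ in $A_H^j$ lies in $J\cdot A_H^*$. Since $A^G_*(Z)\to A_H^*$ is surjective, we can change $\xi$ by an element of $J\cdot A_*^G(Z)$ so that it vanishes on some $V$. It then comes from $Z\setminus V$, and the Claim follows by induction.

Take $Z=Y$. We get $\tp(A_G^*(Y)/J)\le\dim Y+\tau-\dim G/B$. But $A_G^*(Y)$ is a free $A_G^*$-module with a homogeneous basis of top degree $\dim Y$, so the left side is $\dim Y+\tp(A_G^*/J)$.
\end{proof}

\subsection{Miscellaneous results}

From now on $G=PGL_n$, so that $\dim G/B=\binom n2$. Let $T$ be its diagonal torus. Let $W$ be the standard representation of $GL_n$, with Chern roots $t_1,\dots,t_n$, and put
\[
C=A^*_{GL_n}=\Z[c_1,\dots,c_n],\qquad
f(x)=\prod_{a=1}^n(x+t_a)=x^n+c_1x^{n-1}+\dots+c_n .
\]
The ring $A_T^*$ is generated by the differences $t_a-t_b$. We view elements of $C$ as functions of the monic polynomial $f$. Then $(A_T^*)^{S_n}\subset C$ consists of the functions invariant under the translations $f(x)\mapsto f(x+a)$. Let $R\subset(A_T^*)^{S_n}$ be the image of $A_G^*$.

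\begin{proposition}\label{primes}
We have $\beta(n)=\max_p\beta_p(n)\ge n$.
\end{proposition}

\begin{proof}
The top Chern class of the tangent bundle of $\mathbf P^{n-1}$ has degree $n$. By the projection formula, the kernel of $A_G^*\to A_G^*(\mathbf P^{n-1})=A^*_{GL_{n-1}}$ is killed by $n$ (cf.\ \cite{Ve}, \S2.2). So each graded piece of $A_G^+/(A_G^+)^2$ has a subgroup killed by $n$ with finitely generated quotient. Such a group is zero if it is divisible by every prime. Finally, $A_G^*\otimes\mathbf Q$ has a generator of degree $n$.
\end{proof}

Define polynomials $c_i(x)\in C[x]$ by $f(x+X)=\sum_ic_i(x)X^{n-i}$, that is,
\begin{equation}\label{taylor}
c_i(x)=\sum_{l=0}^i\binom{n-i+l}{l}c_{i-l}\,x^l\qquad(c_0=1).
\end{equation}
Let $\U\subset C[x]$ be the subring they generate; it is graded by $\deg x=1$. For $u\in C[x]$, let $s_l(u)\in C$ be the coefficient of $x^{-l-1}$ in the expansion of $u/f$ in powers of $1/x$. For $1\le d\le n$ put
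\[
\Delta_d(u)=\det\bigl(s_{i+j}(u)\bigr)_{0\le i,j<d}.
\]
Up to sign, these are the classical principal subresultant coefficients of $f$ and $u$. They are our source of algebraic cycles.

\begin{proposition}\label{subres}
Let $u_1,\dots,u_N\in\U$ be homogeneous. Then the coefficients of $\Delta_d(\sum\lambda_\alpha u_\alpha)$, as a polynomial in $\lambda_1,\dots,\lambda_N$, are homogeneous elements of $R$.
\end{proposition}

\begin{proof}
Put $u=\sum\lambda_\alpha u_\alpha$. We have $s_l(u)=\sum_a(-t_a)^lu(-t_a)/f'(-t_a)$, so the Cauchy--Binet formula gives
\[
\Delta_d(u)=\pm\sum_{|I|=d}\ \frac{\prod_{a\in I}u(-t_a)}{\prod_{a\in I,\,b\notin I}(t_b-t_a)} .
\]
This is the localization formula for a push-forward from the Grassmannian $Gr(d,W)$. Now $A_G^*(Gr(d,W))=A_L^*$, where $L=(GL_d\times GL_{n-d})/\mathbf G_m$. So it is enough to show that the coefficients of $\prod_{a\le d}u(-t_a)$ lie in the image of $A_L^*\to A_T^*$.

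As in \cite{Ve}, \S3.1, consider the open set $V\subset\mathrm{gl}_d$ of matrices with distinct eigenvalues. The choice of an eigenline $\ell\subset W$ defines an $L$-equivariant \'etale cover $\widetilde V\to V$ of degree $d$. The bundle $W\otimes\ell^{-1}$ on $\widetilde V$ is $L$-equivariant. Replacing $c_i(x)$ by $c_i(W\otimes\ell^{-1})$, we turn each $u_\alpha$ into a class in $A_L^*(\widetilde V)$.

Regard the $\lambda_\alpha$, and one more variable used to make $u$ homogeneous, as the generators of the Chow ring of a torus acting trivially. Apply to $u$ the multiplicative transfer of Fulton and MacPherson (\cite{FM}; see also \cite{To2}, Chapter 8). For an \'etale cover of degree $d$ of smooth quasi-projective varieties, this operation multiplies codimensions by $d$, commutes with pullback, and is the product over the sheets if the cover is trivial. We obtain a polynomial with coefficients in $A_L^*(V)$. Its restriction to a diagonal matrix in $V$, which is a fixed point of $T$, is $\prod_{a\le d}u(-t_a)$. Since $A_L^*=A_L^*(\mathrm{gl}_d)\to A_L^*(V)$ is surjective, we are done.
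\end{proof}

\section{Generators for $A^*_{PGL_n}$}

Fix a prime $p$ and write
\[
n=qm,\qquad q=p^r,\qquad p\nmid m,\qquad q_i=\gcd(i,q),\qquad\theta=r(1-1/p).
\]
Let $J_N\subset A_G^*$ be the ideal generated by $p$ and by all classes of degrees $1,\dots,N$. Then
\begin{equation}\label{betatop}
\beta_p(n)\le\max\bigl(N,\ \tp(A_G^*/J_N)\bigr).
\end{equation}
We estimate the right side by Theorem \ref{general}, starting with the subgroups of $T$.

\subsection{The maximal torus}

Put $\overline C=C/(p,c_q)=\F_p[c_i:i\ne q]$, and let $\n$ be its ideal of elements of positive degree. By Lucas' theorem, $\binom nq\equiv m$ and $\binom ni\equiv0$ modulo $p$ if $q\nmid i$.

\begin{lemma}\label{slice}
$\tp(A_T^*/J_N)=\tp(\overline C/J_N)+\binom n2-(q-1)$.
\end{lemma}

\begin{proof}
We compute the top degree of $\F_p[t_1,\dots,t_n]/(J_N,c_q)$ in two ways. This ring is free over $\overline C/J_N$, with a basis of top degree $\binom n2$. On the other hand $\F_p[t_1,\dots,t_n]=(A_T^*/p)[t_1]$, and $c_q$ has degree $q$ in $t_1$ with leading coefficient $m$. So the ring is also free over $A_T^*/J_N$, with basis $1,t_1,\dots,t_1^{q-1}$.
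\end{proof}

Working modulo $p$, define elements of $\U$ by $z=m^{-1}c_q(x)$ and, for $1\le i\le n$ with $i\ne q$,
\[
w_i=c_i(x)\quad\text{if }q\nmid i,\qquad\quad
w_i=c_i(x)-\tbinom ni z^{i/q}\quad\text{if }q\mid i .
\]
In $\overline C[x]$ we have $z\equiv x^q$ modulo $\n$, $w_i\in\n\overline C[x]$ and $w_i(0)=c_i$. Moreover $z^2\in(\n^2,x^q)$, so (\ref{taylor}) gives
\begin{equation}\label{linear}
w_i\equiv\sum_{0\le l<\min(q,i)}\binom{n-i+l}{l}c_{i-l}\,x^l\pmod{(\n^2,x^q)} .
\end{equation}
Let $v=\sum v_jx^j$ be a product of $a$ elements of $\n\overline C[x]$, and put $v_j=0$ for $j<0$. Since $z^{m-1}/f\equiv x^{-q}$ modulo $\n$, we have
\begin{equation}\label{initial}
\Delta_d(vz^{m-1})\equiv\det(v_{q-1-i-j})_{0\le i,j<d}\pmod{\n^{ad+1}} .
\end{equation}
To evaluate the right side, we need the factors of $v$ only modulo $(\n^2,x^q)$.

Say that the variable $c_i$ has \emph{level} $e$ if $q_i=p^e$. The $r$ variables $c_{q-p^e}$, $0\le e<r$, are called \emph{special}; there is one in each level $e<r$. To a monomial we attach the sequence formed by its total number of factors, its number of factors of level $0$, its number of factors of level $1$, and so on. A monomial is \emph{later} than another if its sequence is lexicographically larger.

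The products of differences in the next proof are modelled on those used by Fleischmann, Sezer, Shank and Woodcock \cite{FSSW} for the modular invariants of $\Z/p$.

\begin{proposition}\label{relations}
Let $\mu$ be one of the following monomials:
\begin{itemize}
\item[\textup{(a)}] $c_i^q$, with $i\ne q$;
\item[\textup{(b)}] $(c_{i_1}\cdots c_{i_a})^{p^e}$, where $e<r$, $a=q/p^e-1$, and the $c_{i_j}$ are nonspecial variables of level $e$, not necessarily distinct.
\end{itemize}
If $N\ge\deg\mu$, then in $\overline C/J_N$ the monomial $\mu$ is a linear combination of later monomials of the same degree. In case \textup{(a)} these have more than $q$ factors.
\end{proposition}

\begin{proof}
(a) By Proposition \ref{subres}, $\Delta_q(w_iz^{m-1})$ comes from $A_G^{qi}$. The matrix in (\ref{initial}) vanishes below its antidiagonal, whose entries are $c_i$. So this element is $\pm c_i^q$ modulo $\n^{q+1}$.

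(b) Put $d=p^e$. Since $c_{i_j}$ is not special, $i_j+d\ne q$, and we can form
\[
v=\prod_{j=1}^a\bigl(w_{i_j+d}-c_{i_j+d}\bigr).
\]
We first check that $\Delta_d(vz^{m-1})\in J_N\overline C$. Expand $vz^{m-1}=\sum\gamma_\alpha u_\alpha$, with $\gamma_\alpha\in\overline C$ and $u_\alpha\in\U z^{m-1}$ homogeneous. By Proposition \ref{subres}, $\Delta_d(vz^{m-1})$ is a $\overline C$-linear combination of the coefficients of $\Delta_d(\sum\lambda_\alpha u_\alpha)$, which are elements of $R$ of degree at most $\deg\mu$.

The coefficients of degree $0$ vanish modulo $p$. Indeed, they can be computed by setting all $c_i=0$. Then $f=x^n$ and $u_\alpha\in x^{n-q}\F_p[x^q]$, so $s_l(u_\alpha)=0$ for $l<q-1$. Only the $s_l$ with $l\le2d-2<q-1$ occur in $\Delta_d$.

Next, the terms of $\Delta_d(vz^{m-1})$ have at least $ad$ factors, and those with exactly $ad$ factors are given by (\ref{linear}) and (\ref{initial}). Among the latter, any term involving a variable of level less than $e$ is later than $\mu$. Set these variables equal to zero. Then, modulo $(\n^2,x^q)$, the $j$-th factor of $v$ is
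\[
\binom{n-i_j}{d}c_{i_j}x^d+(\text{higher powers of }x).
\]
The binomial coefficient is prime to $p$, because $d$ is the exact power of $p$ dividing $n-i_j$. So $v$ starts with a nonzero multiple of $c_{i_1}\cdots c_{i_a}x^{q-d}$. The matrix in (\ref{initial}) again vanishes below its antidiagonal, and its determinant is a nonzero multiple of $\mu$.
\end{proof}

Being later is preserved by multiplication, and there are finitely many monomials in each degree. Hence:

\begin{corollary}\label{standard}
Suppose that $N$ is at least the degree of each monomial \textup{(a)}, \textup{(b)}; for instance $N=qn$. Then $\overline C/J_N$ is spanned by the monomials divisible by none of them.
\end{corollary}

Since $q_i-1$ is the sum of $p^e-p^{e-1}$ over the $e\in\{1,\dots,r\}$ with $p^e\mid i$, we have, for every multiple $M$ of $q$,
\begin{equation}\label{sum}
\sum_{i=1}^M(q_i-1)\,i=\theta\,\frac{M^2}2+\frac{(q-1)M}{2}.
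\end{equation}
Let $\prod c_i^{\alpha_i}$ be a monomial as in Corollary \ref{standard}. Then all $\alpha_i\le q-1$. For each $e<r$, the sum of the $\lfloor\alpha_i/p^e\rfloor$ over the nonspecial variables of level $e$ is at most $q/p^e-2$. Using $\alpha_i\le(q_i-1)+q_i\lfloor\alpha_i/q_i\rfloor$ for the nonspecial variables, we get
\begin{equation}\label{topC}
\tp(\overline C/J_{qn})\le\theta\,\frac{n^2}2+\frac{(q-1)n}2-q(q-1)+r(q-2)n+r(q-1)^2 .
\end{equation}

\subsection{Subgroups not contained in a torus}

Let $E\subset G_K$ be an elementary abelian $p$-subgroup, with $K$ algebraically closed. Up to conjugacy $E\subset G(\C)$. Commutators in $GL_n$ define an alternating form $\omega$ on $E$, with values in $\mu_p\simeq\F_p$. If $\omega$ has rank $2h$, then the corresponding irreducible projective representations of $E$ have dimension $p^h$, so $h\le r$. If $\omega=0$, then $E$ is conjugate to a subgroup of $T$, and $S(E)$ is a quotient of $A_T^*$ as an $A_G^*$-algebra.

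\begin{lemma}\label{nontoral}
Suppose that $\omega$ has rank $2h>0$. Put $d_h=(p^{2h}-1)/(p-1)$ and let $N\ge d_h$. Then
\[
\tp(S(E)/J_N)\le d_h-1+\max_H\ \tp(S(H)/J_N),
\]
where $H$ runs over the hyperplanes of $E$ containing the radical of $\omega$. On each such $H$ the form has rank $2h-2$.
\end{lemma}

\begin{proof}
We use the torsion classes studied by Gu (\cite{Gu1}, \cite{Gu2}), and recall a construction over $\C$. The extension $SL_n\to G$ defines a class in $H^2_{\text{\'et}}(BG,\mu_n)$. After choosing a root of unity, this group is the motivic cohomology group $H^{2,2}(BG,\Z/n)$, by the Merkurjev--Suslin theorem. Take the integral Bockstein of this class, reduce it modulo $p$, and apply the Milnor operation $Q_i$ of \cite{Vo}, for $i\ge1$. We get
\[
\rho_i\in H^{2p^i+2,\,p^i+1}(BG,\Z/p)=A_G^{p^i+1}/p .
\]
Its image in $H^*(BG,\F_p)$ is $Q_i\iota$, where $\iota$ is the reduction of the Brauer class in $H^3(BG,\Z)$.

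Write $\omega=\sum_{j=1}^ha_j\wedge b_j$ with independent characters $a_j,b_j$, which we also regard as linear forms in $S(E)$. Let $a_j',b_j'\in H^1(BE,\F_p)$ be the corresponding classes. An element of $H^3(BE,\Z)=H^2(E,\C^*)$ is determined by its commutator form, so $\iota|_E=\pm Q_0(\sum a_j'b_j')$. Since $S(E)$ injects into $H^*(BE,\F_p)$, we can normalize $\rho_i$ so that
\[
\rho_i|_E=\sum_j\bigl(a_jb_j^{p^i}-a_j^{p^i}b_j\bigr).
\]

Consider the alternating matrix with entries $\rho_{j-i}^{p^i}$ for $0\le i<j<2h$. Its Pfaffian lies in $A_G^{d_h}/p$. On $E$ the matrix is $M\Omega M^t$, where $\Omega$ is the standard symplectic matrix and the $i$-th row of $M$ is $(a_1^{p^i},b_1^{p^i},\dots,a_h^{p^i},b_h^{p^i})$. So the Pfaffian restricts to $\pm\det M$. By Moore's identity, this is a product $\ell_1\cdots\ell_{d_h}$ of nonzero $\F_p$-linear combinations of the $a_j$ and $b_j$.

The module $S(E)/(\ell_1\cdots\ell_{d_h})$ has a filtration whose $i$-th quotient is $S(\ker\ell_i)$, shifted in degree by $i-1$. The inequality follows by right exactness of reduction modulo $J_N$.
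\end{proof}

\begin{proposition}\label{upper}
If $r=0$, then $\beta_p(n)\le n$. If $r\ge1$, then $\beta_p(n)\le\theta n^2/2+3rqn$.
\end{proposition}

\begin{proof}
Take $N=qn$, which is at least $d_h$ for $h\le r$. By Theorem \ref{general} and Lemmas \ref{slice} and \ref{nontoral},
\[
\tp(A_G^*/J_N)\le\tp(\overline C/J_N)-(q-1)+\sum_{h=1}^r(d_h-1).
\]
For $r=0$ the right side is $0$, by (\ref{topC}). For $r\ge1$ the last sum is at most $4q^2/3$, and by (\ref{topC}) the right side is at most
\[
\theta\,\frac{n^2}2+\frac{qn}2+2rqn+\frac{q^2}3\ \le\ \theta\,\frac{n^2}2+3rqn .
\]
We conclude by (\ref{betatop}).
\end{proof}

\section{Generators which cannot be eliminated}

We keep the notation of Section 3. The lower bounds rest on two lemmas.

\begin{lemma}\label{test}
Let $\varphi:A_G^*\to\Lambda$ be a homomorphism to an $\F_p$-algebra, and let $y\in\Lambda$ be such that $\varphi(A_G^+)\subset(y)$. If $\xi$ is homogeneous and $\varphi(\xi)\notin(y^{\nu+1})$ for some $\nu\ge1$, then $\beta_p(n)\ge(\deg\xi)/\nu$.
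\end{lemma}

\begin{proof}
Otherwise $\xi$ is, modulo $p$, a sum of products of more than $\nu$ generators.
\end{proof}

\begin{lemma}\label{frobenius}
Every translation invariant $F\in\F_p[c_1,\dots,c_n]$ without constant term lies in the ideal $(c_1^{q_1},\dots,c_n^{q_n})$.
\end{lemma}

\begin{proof}
We use induction on $r$; the case $r=0$ is trivial. Let $r\ge1$, and put $F_1(g)=F(g(x^p))$ for $g$ monic of degree $n/p$. This function of $g$ is translation invariant.

By invariance, $dF_f(f')=0$ for all $f$. Differentiate this identity at $f=g(x^p)$, where $f'=0$, in the direction $x^{pj+1}$ with $0\le j<n/p$. We get $dF_f(x^{pj})=0$. So all partial derivatives of $F_1$ vanish, and $F_1=F_2^p$ with $F_2$ translation invariant. Apply the induction hypothesis to $F_2$, and note that $F\equiv F_2(c_p,c_{2p},\dots,c_n)^p$ modulo the $c_i$ with $p\nmid i$.
\end{proof}

If $v$ is a product of $a$ of the polynomials $w_i$, then by Proposition \ref{subres} there is a homogeneous class $\xi_v\in A_G^*$ mapping to $\Delta_1(vz^{m-1})$ in $\overline C$. By (\ref{initial}), its image satisfies
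\begin{equation}\label{xi}
\xi_v\equiv v_{q-1}\pmod{\n^{a+1}} .
\end{equation}

\begin{proposition}\label{lower}
Let $r\ge1$.

\textup{(i)} We have $\beta_p(n)\ge\theta n^2/2-\theta qn$.

\textup{(ii)} If $q\ge3$, then $2\beta_p(n)\ge\theta n^2/2+(q-1)(n/2-q)$.
\end{proposition}

\begin{proof}
In both cases we choose a variable $y$ of level $0$ and a set $I$ of multiples of $p$, not containing $q$. Let
\[
\varphi:A_G^*\longrightarrow\Lambda=\F_p[y,\,c_i:i\in I]/(c_i^{q_i}:i\in I)
\]
be obtained by setting all other variables equal to zero. By Lemma \ref{frobenius}, $\varphi(A_G^+)\subset(y)$. Put $\mu=\prod_{i\in I}c_i^{q_i-1}$ and $v'=\prod_{i\in I}w_i^{q_i-1}$, so that $v'(0)=\mu$. The congruences for the $w_i$ below are modulo $(\n^2,x^q)$, after setting the other variables equal to zero.

(i) We may assume $m\ge2$. Take $y=c_{n-q+1}$ and $I=\{i:p\mid i,\ q<i\le n-q\}$. By (\ref{linear}), $w_n\equiv yx^{q-1}$. So for $v=w_nv'$, (\ref{xi}) shows that $\varphi(\xi_v)$ is $y\mu$ plus monomials with more factors. In particular $\varphi(\xi_v)\notin(y^2)$. By Lemma \ref{test} and (\ref{sum}),
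\[
\beta_p(n)\ge\deg\mu\ge\frac\theta2\bigl((n-q)^2-q^2\bigr)=\theta\,\frac{n^2}2-\theta qn .
\]

(ii) Take $y=c_1$ and $I=\{i:p\mid i,\ i\ne2,q\}$. By (\ref{linear}), $w_2\equiv-yx$. In $w_{q-1}$, a variable $c_{q-1-l}$ with index in $I$ has $l\equiv-1$ modulo $p$, and then its coefficient $\binom{n-q+1+l}{l}$ is divisible by $p$. Hence
\[
w_{q-1}\equiv\binom{n-1}{q-2}yx^{q-2}=\pm yx^{q-2}.
\]
So for $v=w_2w_{q-1}v'$, the element $\varphi(\xi_v)$ is $\pm y^2\mu$ plus monomials with more factors, and is not in $(y^3)$. By (\ref{sum}),
\[
\deg\xi_v=2+\deg\mu\ge\theta\,\frac{n^2}2+\frac{(q-1)n}{2}-q(q-1),
\]
and we apply Lemma \ref{test} with $\nu=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements on $\beta_p(n)$ follow from Propositions \ref{upper} and \ref{lower}~(i). With Proposition \ref{primes} they give $\beta(n)\le\frac72r(n)n^2$.

For the lower bound we may assume $n\ge5$, since $\beta(n)\ge n$. Choose $p$ with $r=r(n)$, and note that $\theta\ge r/2$.
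\begin{itemize}
\item If $q=2$, then $n\ge6$, and Proposition \ref{lower}~(i) gives $\beta(n)\ge n^2/4-n\ge n^2/12$.
\item If $q\ge3$ and $m\ge2$, Proposition \ref{lower}~(ii) gives $\beta(n)\ge rn^2/8$.
\item If $m=1$ and $r\ge2$, it gives $\beta(n)\ge(\theta-1)n^2/4$. Here $\theta-1\ge r/6$, because $n\ne4$.
\item If $n$ is prime, we use Theorem \ref{exact}~(i), which is proved independently in the next section. \qedhere
\end{itemize}
\end{proof}

\section{The exact degree for squarefree $n$}

In this section $n\ge5$ is squarefree and $n=pm$, so that $q=p$. Put $b=n-1$ if $m\ge2$, and $b=p-2$ if $m=1$. This is the largest index of a nonspecial variable of level $0$. Put also
\[
D_0=(p-1)^2+(p-1)\sum_{j=2}^mpj,\qquad D(n,p)=D_0+(p-2)b-(p-1).
\]
A direct computation gives $D(p,p)=(p-2)(2p-3)$ and, for $m\ge2$,
\begin{equation}\label{D}
D(n,p)=\frac{p-1}{2p}\,n^2+\frac{3p-5}2\,n-3p+4 .
\end{equation}

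\begin{proposition}\label{sharpupper}
If $m\ge2$, then $\beta_p(n)\le\max(pn,D(n,p))$. If $m=1$, then $\beta_p(p)\le D(p,p)$.
\end{proposition}

\begin{proof}
Let $J=J_N$, where $N=pn$ if $m\ge2$, and $N=p(p-1)\le D(p,p)$ if $m=1$. Corollary \ref{standard} and Lemma \ref{nontoral} apply in both cases. By (\ref{betatop}) and Theorem \ref{general}, it is enough to show that for every $E$
\begin{equation}\label{goal}
\tp(S(E)/J)\le D(n,p)+\tbinom n2 .
\end{equation}

A monomial as in Corollary \ref{standard} has exponent at most $p-1$ in each of $c_{p-1},c_{2p},c_{3p},\dots,c_{mp}$, and at most $p-2$ other factors. So $\tp(\overline C/J)\le D_0+(p-2)b$. By Lemma \ref{slice}, (\ref{goal}) holds if $\omega=0$.

Otherwise $\omega$ has rank $2$. Let $H$ be a hyperplane as in Lemma \ref{nontoral}, and $\widetilde H\simeq H\times\mathbf G_m$ its inverse image in $GL_n$. As in Lemma \ref{slice},
\[
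\tp(S(H)/J)=\tp\bigl(A^*_{\widetilde H}/(J,c_p)\bigr)-(p-1).
\]
An element of $E\setminus H$ translates the weights of $\widetilde H$ on $W$ by a character of order $p$. So $A^*_{\widetilde H}/p$ is a quotient of the $C$-algebra $P=\F_p[\eta,y_1,\dots,y_m]$ defined by
\[
f(x)=\prod_{a=1}^m\prod_{j\in\F_p}(x+y_a+j\eta)=g(x^p-sx).
\]
Here $s=\eta^{p-1}$ and $g(X)=\prod_a(X+y_a^p-sy_a)=X^m+g_1X^{m-1}+\dots+g_m$.

The elements $s,g_1,\dots,g_m$ are a system of parameters of $P$, of degrees $p-1,p,2p,\dots,mp$. So $P$ is free over $P_0=\F_p[s,g_1,\dots,g_m]$, with a basis of top degree $p-2+p\binom{m+1}2-m$. The map $C\to P$ factors through $P_0$, where $c_{p-1}\equiv-ms$ and $c_{pj}\equiv g_j$ modulo decomposables. Hence $P_0/(c_p)$ is a polynomial ring on $c_{p-1},c_{2p},\dots,c_{mp}$, and Proposition \ref{relations}~(a) gives $\tp(P_0/(J,c_p))\le D_0$. By Lemma \ref{nontoral}, with $d_1=p+1$,
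\[
\tp(S(E)/J)\le D_0+(p-1)+p\tbinom{m+1}2-m .
\]
Thus (\ref{goal}) follows from the inequality
\[
2(p-1)\le(p-2)b+m+\tfrac12\,n(n-m-2).
\]
For $m=1$ it holds because $(p-2)^2\ge2(p-1)$ when $p\ge5$. For $m\ge2$ and $n-m\ge4$ the last term is at least $n\ge2p$. The only other case is $(p,m)=(2,3)$, where it is clear.
\end{proof}

We turn to the lower bounds. The exponent $2p-3$ which appears in them is the one found for the invariants of $\Z/p$ in \cite{FSSW}.

\begin{proposition}\label{sharplower}
If $p$ is odd and $m\ge2$, then $\beta_p(n)\ge D(n,p)$.
\end{proposition}

\begin{proof}
Let $\Lambda=\F_p[s,g_2,\dots,g_m,y]/(s^p,g_2^p,\dots,g_m^p)$, and let $\varphi:A_G^*\to\Lambda$ be given by evaluation at
\[
f=g(x^p-sx)+yx,\qquad g(X)=X^m+g_2X^{m-2}+\dots+g_m .
\]

\emph{Claim.} $\varphi(A_G^+)\subset(y^{p-1})$.
\smallskip

Let $F\in C/p$ be translation invariant, without constant term. Give $s$ and the $g_j$ values in $\overline\F_p$, with $s\ne0$. Put $L=x^p-sx$ and $f_0=g(L)$. The roots of $L$ form a group $\Gamma$ of order $p$, which fixes $f_0$. So $\Phi(h)=F(f_0+h)$ is a $\Gamma$-invariant function on the space of polynomials $h$ of degree less than $n$.

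Write $h=\sum_{j<m}h_jL^j$ with $\deg h_j<p$. The values $h_j(\gamma)$, for $\gamma\in\Gamma$, are coordinates on this space, and $\Gamma$ permutes them freely. Hence $\Phi$ is a linear combination of sums $\sum_\gamma\Psi(h(x+\gamma))$ and of monomials in the norms $\prod_\gamma h_j(\gamma)$.

Restrict to $h_j=a_j+b_jx$, and let $\mathfrak b$ be the ideal generated by the $b_j$. Translation by $\gamma$ replaces $a_j$ by $a_j+\gamma b_j$, and $\sum_\gamma\gamma^l=0$ for $0\le l<p-1$. So the sums lie in $\mathfrak b^{p-1}$. The norms are $a_j^p-sb_j^{p-1}a_j$. Thus, modulo $\mathfrak b^{p-1}$, $\Phi$ is a polynomial in the $a_j^p$.

This has two consequences. First, $F(f_0+yx)\equiv F(f_0)$ modulo $y^{p-1}$. Second, since $p-1\ge2$, the differential of $F$ at $f_0$ kills $\partial f_0/\partial g_j=L^{m-j}$ and $\partial f_0/\partial s=-xg'(L)$. By density both statements hold identically in $s$ and the $g_j$. So $F(f_0)$ is a polynomial in $s^p$ and the $g_j^p$ without constant term, which proves the Claim.

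\smallskip
For our $f$ we have $c_p=0$. Modulo $(s,g_2,\dots,g_m,y)^2$ we have $c_{p-1}\equiv-ms$, $c_{pj}\equiv g_j$ and $c_{n-1}\equiv y$, and the other $c_i$ vanish. So (\ref{linear}) gives
\[
w_{p-1}\equiv-ms,\qquad w_{n-1}\equiv y,\qquad w_{pj}\equiv g_j\ \ (2\le j<m),\qquad w_n\equiv g_m+yx .
\]
Take $v=w_{p-1}^{p-1}w_{n-1}^{p-2}\prod_{j=2}^mw_{pj}^{p-1}$. Then $\deg\xi_v=D(n,p)$, and by (\ref{xi})
\[
\varphi(\xi_v)=(sg_2\cdots g_{m-1})^{p-1}y^{2p-3}+(\text{monomials with more factors}).
\]
This is not in $(y^{2p-2})$. Apply Lemma \ref{test} to the element $y^{p-1}$, with $\nu=1$.
\end{proof}

For $n=p$ we need a description of the Weyl group invariants. Let $\delta=\prod_{a\ne b}(t_a-t_b)$, which is the image of $c_{p^2-p}(\mathrm{sl}_p)$. The next lemma is close to \cite{Vi}, Prop.~3.1.

\begin{lemma}\label{weyl}
Let $n=p$. Every homogeneous $F\in(A_T^*)^{S_p}$ of degree $d>0$ is the sum of an element of $\Delta_1(\U)$ and an integer multiple of a positive power of $\delta$.
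\end{lemma}

\begin{proof}
Put $e_a=t_{a+1}-t_a$ for $a\in\Z/p$. Then $A_T^*=\Z[e_1,\dots,e_p]/(\sum e_a)$, and the cyclic group $C_p\subset S_p$ permutes the $e_a$. Since $H^1(C_p,\Z[e_1,\dots,e_p])=0$, we can lift $F$ to a $C_p$-invariant polynomial. Hence
\[
F=\sum_{\sigma\in C_p}\sigma h+\lambda(e_1\cdots e_p)^{d/p},
\]
with $h\in A_T^*$ and $\lambda\in\Z$, the last term being absent if $p\nmid d$.

Modulo $p$, substitute $t_a=a\eta$. Then $F$ becomes $\lambda\eta^d$, and $\delta$ stays nonzero. Invariance under the permutations $a\mapsto ca$, $c\in\F_p^*$, shows that $p\mid\lambda$ unless $p(p-1)\mid d$. So after subtracting a multiple of a power of $\delta$ we may assume $p\mid\lambda$, and then, changing $h$, that $\lambda=0$.

Now $(p-1)!\,F=\sum_{\sigma\in S_p}\sigma h$. Every element of $A_T^*$ symmetric in $t_2,\dots,t_p$ is of the form $u(-t_1)$ with $u\in\U$. So both $(p-1)!\,F$ and $pF$ are of the form $\sum_au(-t_a)=\Delta_1(f'u)$. Since $f'=c_{p-1}(x)\in\U$, we get $F\in\Delta_1(\U)$.
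\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
(i) Propositions \ref{primes}, \ref{upper} and \ref{sharpupper} give $\beta(p)\le D(p,p)$. For the opposite inequality, let $\varphi:A_G^*\to\F_p[y]$ be evaluation at $f=x^p+yx^2$. Then
\[
c_{p-2}(x)=y,\qquad c_{p-1}(x)=2yx,\qquad c_p(x)=f,
\]
and the other $c_i(x)$ with $i>0$ vanish. The functional $\Delta_1$ kills the multiples of $f$ and the $x^l$ with $l<p-1$, so $\Delta_1(\U)$ maps into $(y^{p-1})$. Also $\delta$ maps to $0$, since $f$ has a double root. By Lemma \ref{weyl}, $\varphi(A_G^+)\subset(y^{p-1})$.

On the other hand $\Delta_1\bigl(c_{p-2}(x)^{p-2}c_{p-1}(x)^{p-1}\bigr)\in R$ has degree $(p-2)(2p-3)$ and maps to $y^{2p-3}\notin(y^{2p-2})$. We conclude by Lemma \ref{test}.

(ii) The largest prime factor $p$ of $n$ is odd and $m\ge2$, so $\beta(n)\ge D(n,p)$ by Proposition \ref{sharplower}. The right side of (\ref{D}) is increasing in $p$. Moreover $\sum_{j=2}^mpj\ge n$, so
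\[
D(n,p)\ge(p-1)n+(p-2)(n+p-2)\ge(2p-3)n\ge pn .
\]
By Propositions \ref{upper} and \ref{sharpupper}, it follows that $\beta_\ell(n)\le D(n,p)$ for every prime $\ell$. Hence $\beta(n)=D(n,p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
The ring $A_G^*(\mathbf P^{p-1})=A^*_{GL_{p-1}}$ is generated by the $c_i(\mathcal T)$, and the image of $\pi_*$ maps onto $\Delta_1(\U)\subset R$. By \cite{Vi}, Th.~3.2 and 3.3, the kernel of $A_G^*\to A_T^*$ is the ideal generated by $\rho$. So by Lemma \ref{weyl}, every homogeneous class of positive degree is the sum of a class in the image of $\pi_*$, an integer multiple of a power of $c_{p^2-p}(\mathrm{sl}_p)$, and an element of $\rho A_G^*$. By induction on the degree, the listed classes generate everything up to degree $(p-2)(2p-3)$. Theorem \ref{exact}~(i) gives the rest.
\end{proof}

\begin{remark}
In all the lower bounds, the only property of $A_G^+$ used to place its image in the ideal $(y)$ or $(y^{p-1})$ is that it maps to $(A_T^*)^{S_n}$. Therefore the same lower bounds hold for the ring $(A_T^*)^{S_n}$ itself and, with degrees doubled, for $H^*(BPGL_n(\C),\Z)$.
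\end{remark}

\end{document}
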